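\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\LN}{\mathcal{L}_N}

\begin{document}
\title{A Short Proof of the Good Galerkin Approximation Theorem for
Weakly-coupled Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boussa\"{i}d, Caponigro, and Chambrion proved that a weakly-coupled
bilinear quantum system is approached by its Galerkin approximations,
uniformly in time and over controls bounded in $L^1$. Their proof rests
on an energy estimate for the infinite dimensional propagator, obtained
by regularization.

This note proves the full theorem without that step. Energy is estimated
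only along a finite dimensional ordinary differential equation, and the
exact propagator enters only as a unitary map. The energy estimate for
the exact solution and the explicit error bound of the original paper
follow as consequences.
\end{abstract}

\section{Introduction}

\subsection{Physical context}

A closed quantum system driven by $p$ external fields is commonly
modeled by the bilinear Schr\"odinger equation
\begin{equation}\label{eq:blse}
\mathrm{i}\frac{\partial\psi}{\partial t}
=\Big(-\frac12\Delta+V+\sum_{l=1}^p u_l(t)W_l\Big)\psi .
\end{equation}
Here $\psi$ is the wave function, $V$ and $W_l$ are real potentials, and
the controls $u_l$ are the field amplitudes. In practice, controls are
designed and tested on a model that keeps finitely many energy levels.
Since the control is not known when the number of levels is chosen, one
needs a truncation that is accurate for a whole class of controls at
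once.

\subsection{Finite dimensional approximations}

The Good Galerkin Approximation theorem of Boussa\"{i}d, Caponigro, and
Chambrion \cite[Theorem~4]{BCC} provides such a truncation for
weakly-coupled systems. Its proof has four steps. The growth of a high
order norm of the exact solution is bounded first
\cite[Proposition~2]{BCC}. That norm cannot be differentiated directly,
so this step uses a regularization by resolvents and a hypothesis on the
domains of the perturbed operators. A bound on the tail of the exact
solution follows \cite[Lemma~3]{BCC}. The projection of the exact
solution is then treated as an approximate solution of the truncated
equation. Finally, an iterated interpolation gives convergence in
stronger norms.

The same authors gave versions of the theorem for controls of bounded
variation \cite{BV} and, when the control operator is bounded, for
measures \cite{Radon}. The proof in \cite{BV} follows the same order, as
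does the convergence proof of Robin and Rouchon for the Lindblad equation
\cite{RR}: the regularity of the exact solution comes first. A further
extension is the subject of \cite{Mild}, which we have not been able to
consult.

We reverse the roles of the two equations and treat the
\emph{truncated} solution as an approximate solution of the \emph{exact}
equation. The residual then involves only a finite dimensional
trajectory, whose energy can be differentiated freely. The residual is
uniformly small because the control operators are compact relative to
that energy.

The ingredients are known. Estimating Galerkin solutions and passing the
estimate to the limit is the Faedo--Galerkin method \cite{Lions}.
Bounding the error by the residual of the computed solution is the
classical \emph{a posteriori} estimate, see Lubich
\cite[Chapter~II]{Lubich}. The closest form to ours is that of Etienney,
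Robin, and Rouchon \cite[Lemma~1]{ERR}, who use it to certify
simulations. The extended abstract \cite{Radon} remarks that weak
coupling survives compression, and it also makes a relative compactness
hypothesis. Our contribution is the observation that these ingredients
prove the theorem of \cite{BCC} with no prior knowledge of the regularity
of the exact solution.

\subsection{Content of the paper}

Section~\ref{sec:wc} contains the setting and the complete proof of the
theorem (Theorem~\ref{thm:gga}). No result of the works above is used.
Section~\ref{sec:explicit}, which is not needed for the theorem, recovers
the explicit error bound of \cite{BCC}.

\section{Weakly-coupled systems}\label{sec:wc}

\subsection{Abstract framework}

We keep the setting of \cite{BCC}. Equation \eqref{eq:blse} is an
instance of
\begin{equation}\label{eq:main}
\frac{\mathrm{d}\psi}{\mathrm{d}t}
=\Big(A+\sum_{l=1}^p u_l(t)B_l\Big)\psi ,
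\end{equation}
posed in a separable complex Hilbert space $H$.

\begin{assumption}\label{ass}
The operators $A,B_1,\dots,B_p$ have the following properties.
\begin{enumerate}
\item For each $v\in\mathbf{R}^p$, the operator $A+\sum_l v_lB_l$ is
essentially skew-adjoint on $D(A)$, and $\mathrm{i}(A+\sum_l v_lB_l)$ is
bounded from below.
\item $A$ is skew-adjoint, and $H$ has a Hilbert basis
$(\phi_j)_{j\geq1}$ with $A\phi_j=-\mathrm{i}\lambda_j\phi_j$, where
$0<\lambda_1\leq\lambda_2\leq\cdots$ and $\lambda_j\to\infty$.
\end{enumerate}
\end{assumption}

A \emph{control} is a piecewise constant map
$u:[0,\infty)\to\mathbf{R}^p$, and we write
$\|u\|_{L^1}=\sum_l\|u_l\|_{L^1}$. The unitary propagator $\Upsilon^u_t$
of \eqref{eq:main} is defined by concatenation: $\Upsilon^u_0=\Id$ and,
if $u=v$ on $[a,b)$,
\begin{equation}\label{eq:prop}
\Upsilon^u_t=e^{(t-a)G}\,\Upsilon^u_a,\qquad a\leq t\leq b,
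\end{equation}
where $G$ is the closure of $A+\sum_l v_lB_l$.

Let $\pi_N$ be the orthogonal projection onto
$\LN=\mathrm{span}(\phi_1,\dots,\phi_N)$. The \emph{Galerkin
approximation} of order $N$ is the ordinary differential equation
\begin{equation}\label{eq:galerkin}
\dot x=Ax+\sum_{l=1}^p u_l(t)\,\pi_NB_lx,\qquad x\in\LN .
\end{equation}
Its propagator is denoted by $X^u_{(N)}(t,0)$. It is unitary on $\LN$,
since $B_l=(A+B_l)-A$ is skew-symmetric on $D(A)$.

\subsection{Energy growth}

For $s\geq0$ and $\psi\in H$, set
\[
\|\psi\|_{s/2}^2=\sum_{j\geq1}\lambda_j^{s}\,
|\langle\phi_j,\psi\rangle|^2 .
\]
This sum is finite exactly on $D(|A|^{s/2})$, where it equals
$\||A|^{s/2}\psi\|^2$. For $0\leq s<k$, comparing the sums term by term
gives
\begin{equation}\label{eq:tail}
\|(\Id-\pi_N)\psi\|_{s/2}\leq\lambda_{N+1}^{(s-k)/2}\|\psi\|_{k/2}.
\end{equation}

\begin{definition}[\cite{BCC}]
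Let $k>0$. A system satisfying Assumption~\ref{ass} is
\emph{$k$-weakly-coupled} if $D(|A+\sum_l v_lB_l|^{k/2})=D(|A|^{k/2})$
for all $v\in\mathbf{R}^p$ and, for some constant $c$,
\begin{equation}\label{eq:wc}
|\Re\langle|A|^k\psi,B_l\psi\rangle|\leq c\,\|\psi\|_{k/2}^2
\end{equation}
for all $l$ and all $\psi\in D(|A|^k)$. From now on $c$ is the least such
constant, written $c_k(A,B_1,\dots,B_p)$ in \cite{BCC}.
\end{definition}

\begin{lemma}\label{lem:energy}
Let the system be $k$-weakly-coupled and let $\|u\|_{L^1}\leq K$. Every
solution $x$ of \eqref{eq:galerkin} satisfies
\[
\|x(t)\|_{k/2}\leq e^{cK}\|x(0)\|_{k/2},\qquad t\geq0 .
\]
\end{lemma}

\begin{IEEEproof}
The number $\langle|A|^kx,Ax\rangle$ is purely imaginary. Moreover
$|A|^kx\in\LN$, so
$\langle|A|^kx,\pi_NB_lx\rangle=\langle|A|^kx,B_lx\rangle$. Hence, away
from the jumps of $u$,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\|x\|_{k/2}^2
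&=2\sum_l u_l\,\Re\langle|A|^kx,B_lx\rangle\\
&\leq2c\sum_l|u_l|\,\|x\|_{k/2}^2 ,
\end{align*}
and Gronwall's lemma applies.
\end{IEEEproof}

\subsection{Good Galerkin approximation}

The next identity is Duhamel's formula, with the residual evaluated on
the truncated solution.

\begin{lemma}\label{lem:residual}
Under Assumption~\ref{ass}, every solution $x$ of \eqref{eq:galerkin}
satisfies, for $t\geq0$,
\begin{multline}\label{eq:duhamel}
x(0)-(\Upsilon^u_t)^{-1}x(t)\\
=\sum_l\int_0^t u_l(\tau)\,(\Upsilon^u_\tau)^{-1}
(\Id-\pi_N)B_lx(\tau)\,\mathrm{d}\tau .
\end{multline}
\end{lemma}

\begin{IEEEproof}
On an interval as in \eqref{eq:prop}, $x(t)$ is a combination with smooth
coefficients of the vectors $\phi_1,\dots,\phi_N$, which lie in $D(G)$.
So the continuous map $t\mapsto(\Upsilon^u_t)^{-1}x(t)$ is $C^1$ there,
with derivative $(\Upsilon^u_t)^{-1}(\dot x-Gx)$. By \eqref{eq:galerkin},
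$Gx-\dot x=\sum_l u_l(\Id-\pi_N)B_lx$. It remains to integrate.
\end{IEEEproof}

\begin{thm}[Good Galerkin Approximation \cite{BCC}]\label{thm:gga}
Let $0\leq s<k$, and let $(A,B_1,\dots,B_p)$ satisfy
Assumption~\ref{ass} and be $k$-weakly-coupled. Suppose that, for some
$d>0$ and $0\leq r<k$,
\begin{equation}\label{eq:rel}
\|B_l\psi\|\leq d\,\|\psi\|_{r/2}
\end{equation}
for all $l$ and all $\psi\in D(|A|^{r/2})$. Given $\varepsilon>0$,
$K\geq0$, and $\psi_1,\dots,\psi_n\in D(|A|^{k/2})$, there is an $N$ such
that
\[
\|\Upsilon^u_t\psi_j-X^u_{(N)}(t,0)\pi_N\psi_j\|_{s/2}<\varepsilon
\]
for all $j\leq n$, all $t\geq0$, and all controls with
$\|u\|_{L^1}\leq K$.
\end{thm}

\begin{IEEEproof}
The operator $B_l|A|^{-k/2}=(B_l|A|^{-r/2})\,|A|^{(r-k)/2}$ is compact.
Indeed, the first factor is bounded by \eqref{eq:rel}, and the second is
diagonal with entries tending to zero. Since $\pi_N\to\Id$ uniformly on
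compact sets,
\[
\rho_N:=\max_l\big\|(\Id-\pi_N)B_l|A|^{-k/2}\big\|\longrightarrow0 .
\]

Let $\psi\in D(|A|^{k/2})$, $\|u\|_{L^1}\leq K$, and
$x_N(t)=X^u_{(N)}(t,0)\pi_N\psi$. By Lemma~\ref{lem:energy},
\[
\|(\Id-\pi_N)B_lx_N(\tau)\|\leq\rho_N\|x_N(\tau)\|_{k/2}
\leq\rho_Ne^{cK}\|\psi\|_{k/2}.
\]
As $\Upsilon^u$ is unitary, \eqref{eq:duhamel} and \eqref{eq:tail} give
\begin{align}
\|\Upsilon^u_t\psi-x_N(t)\|
&\leq\|\psi-\pi_N\psi\|+K\rho_Ne^{cK}\|\psi\|_{k/2}\nonumber\\
&\leq\delta_N\|\psi\|_{k/2},\label{eq:L2}
\end{align}
where $\delta_N=\lambda_{N+1}^{-k/2}+Ke^{cK}\rho_N$ tends to zero and
does not depend on $\psi$, $u$, or $t$. This settles the case $s=0$.

In particular, each coordinate of $x_N(t)$ converges to the corresponding
coordinate of $\Upsilon^u_t\psi$. Fatou's lemma for series and
Lemma~\ref{lem:energy} yield
\begin{equation}\label{eq:fatou}
\|\Upsilon^u_t\psi\|_{k/2}\leq\liminf_{N\to\infty}\|x_N(t)\|_{k/2}
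\leq e^{cK}\|\psi\|_{k/2}.
\end{equation}
Thus $y=\Upsilon^u_t\psi-x_N(t)$ satisfies
$\|y\|_{k/2}\leq2e^{cK}\|\psi\|_{k/2}$. By H\"older's inequality and
\eqref{eq:L2},
\[
\|y\|_{s/2}\leq\|y\|^{1-s/k}\|y\|_{k/2}^{s/k}
\leq\delta_N^{1-s/k}\,(2e^{cK})^{s/k}\,\|\psi\|_{k/2}.
\]
For $N$ large, the right-hand side is less than $\varepsilon$ for each of
$\psi_1,\dots,\psi_n$.
\end{IEEEproof}

\begin{remark}
Inequality \eqref{eq:fatou} is the energy estimate
\cite[Proposition~2]{BCC}, obtained here under the hypotheses of the
theorem. (In \cite{BCC} it is stated without \eqref{eq:rel}.)
Lemma~\ref{lem:energy} is not an added cost: the interpolation in
\cite{BCC} also needs the Galerkin trajectories to be bounded in the
$k/2$-norm.
\end{remark}

\begin{remark}
The proof uses neither the equality of domains in the definition of weak
coupling nor the lower bound on $\mathrm{i}(A+\sum_l v_lB_l)$. It needs
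\eqref{eq:wc} only on finite combinations of the $\phi_j$, and
\eqref{eq:rel} only through the compactness of $B_l|A|^{-k/2}$.
\end{remark}

\section{Explicit estimates}\label{sec:explicit}

\subsection{The general case}

Compactness gives no rate for $\rho_N$. Nevertheless, the explicit bound
behind \cite[Remark~6]{BCC} is not lost. Once \eqref{eq:fatou} is known,
the computation of \cite{BCC} can be read from Lemma~\ref{lem:residual}
by duality, with the same constant.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:gga}, for
$\psi\in D(|A|^{k/2})$, $\|u\|_{L^1}\leq K$, and $t\geq0$,
\begin{multline*}
\|\pi_N\Upsilon^u_t\psi-X^u_{(N)}(t,0)\pi_N\psi\|\\
\leq Kd\,e^{cK}\lambda_{N+1}^{(r-k)/2}\|\psi\|_{k/2}.
\end{multline*}
\end{proposition}

\begin{IEEEproof}
Let $x$ be a solution of \eqref{eq:galerkin} of norm one, and set
$z(\tau)=(\Id-\pi_N)\Upsilon^u_\tau\psi$. Take the Hilbert product of
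$\psi$ with \eqref{eq:duhamel}. Both propagators being unitary, we get
\begin{multline*}
\langle X^u_{(N)}(t,0)\pi_N\psi-\pi_N\Upsilon^u_t\psi,\;x(t)\rangle\\
=\sum_l\int_0^t u_l(\tau)\langle z(\tau),B_lx(\tau)\rangle\,
\mathrm{d}\tau .
\end{multline*}
By skew-symmetry, \eqref{eq:rel}, \eqref{eq:tail}, and \eqref{eq:fatou},
\begin{align*}
|\langle z,B_lx\rangle|
&=\lim_{m\to\infty}|\langle B_l\pi_mz,x\rangle|\leq d\,\|z\|_{r/2}\\
&\leq d\,e^{cK}\lambda_{N+1}^{(r-k)/2}\|\psi\|_{k/2}.
\end{align*}
The claim follows because $x(t)$ can be any unit vector of $\LN$.
\end{IEEEproof}

\subsection{Example: tri-diagonal systems}

Suppose in addition that $p=1$ and that
$b_{j,m}=\langle\phi_j,B_1\phi_m\rangle$ vanishes for $|j-m|>1$. For
$x\in\LN$,
\[
(\Id-\pi_N)B_1x=b_{N+1,N}\langle\phi_N,x\rangle\,\phi_{N+1}.
\]
So \eqref{eq:L2} holds with $|b_{N+1,N}|\lambda_N^{-k/2}$ in place of
$\rho_N$. For the planar molecule of \cite[Section~III-C]{BCC}, one has
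$\lambda_N=N^2$ and $|b_{N+1,N}|=1/2$, and this quantity is $N^{-k}/2$.

\section{Conclusion}

The Good Galerkin Approximation theorem follows from Gronwall's lemma in
finite dimension, Duhamel's formula, and the compactness of
$B_l|A|^{-k/2}$. The regularity of the exact solution, which was the
technical core of the original proof, is inherited from the
approximations in the limit.

\end{document}
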